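\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,enumerate}

\newcommand \br{\mathbb{R}}
\newcommand \bc{\mathbb{C}}
\newcommand \bh{\mathbb{H}}
\newcommand \Rn{\mathbb{R}^n}
\newcommand \cR{\mathcal{R}}
\newcommand \cY{\mathcal{Y}}
\newcommand \mU{\mathcal{U}}
\newcommand \fg{\mathfrak{g}}
\newcommand \fa{\mathfrak{a}}
\newcommand \fb{\mathfrak{b}}
\newcommand \ft{\mathfrak{t}}
\newcommand \so{\mathfrak{so}}
\newcommand \su{\mathfrak{su}}
\newcommand \bx{\mathbf{x}}
\newcommand \bz{\mathbf{z}}
\newcommand \n{\nabla}
\newcommand \ve{\varepsilon}
\newcommand \id{\mathrm{id}}
\newcommand \<{\langle}
\renewcommand \>{\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
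\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Weyl tensors with constant Jacobi multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Weyl tensor of a Riemannian manifold assigns a Jacobi operator to every unit tangent vector. Nikolayevsky proved that if, at each point, the eigenvalues of this operator do not depend on the vector, and the dimension is not $3,4$ or $16$, then the manifold is locally conformal to a Euclidean space or to a rank-one symmetric space. We prove that in dimension $n>4$, $n\ne 8,16$, it suffices that the \emph{number} of distinct eigenvalues does not depend on the vector. It even suffices that one eigenvalue has constant multiplicity not less than the Radon--Hurwitz number of $n$. The results are local, and the first of them is false in dimensions $3,4$ and $8$.
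\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $\cR$ be an algebraic curvature tensor on a Euclidean space $\Rn$. Its \emph{Jacobi operator} $\cR_X:Y\mapsto\cR(X,Y)X$ is symmetric and annihilates $X$. For a unit vector $X$, let $\mu_1(X)\le\dots\le\mu_{n-1}(X)$ be the eigenvalues of $\cR_X$ on $X^\perp$. The tensor $\cR$ is \emph{Osserman} if all the functions $\mu_j$ are constant. We study two weaker conditions, which involve only the multiplicities.

\begin{definition}
The tensor $\cR$ has an \emph{isolated eigenvalue of multiplicity $m$} if, for some $j$, the eigenvalue $\mu_j(X)$ has multiplicity $m$ for all unit vectors $X$. It has \emph{constant multiplicities} if the number of distinct $\mu_j(X)$ does not depend on $X$ or, equivalently, if all the eigenvalues are isolated.
\end{definition}

A Riemannian manifold is \emph{Osserman} if its curvature tensor is Osserman at each point, and \emph{conformally Osserman} if its Weyl tensor is. By the work of Chi \cite{Chi} and Nikolayevsky \cite{N1,N2}, an Osserman manifold of dimension $n\ne2,4,16$ is flat or locally rank-one symmetric. The conformal analogue was conjectured in \cite{BGNS}. It was proved by Bla\v zi\'c and Gilkey \cite{BG} for $n>6$ not divisible by $4$, and by Nikolayevsky \cite[Theorem~1]{N3} for $n\ne3,4,16$. In \cite{N4}, the case $n=16$ is reduced to an algebraic conjecture.

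Manifolds whose curvature tensor has a constant number $k$ of Jacobi eigenvalues were introduced by Andreji\'c \cite{An} under the name of $k$-root manifolds. He described the two-root tensors with a simple root for $n>4$. The related almost isotropic tensors were classified by Schmidt, Shankar and Spatzier \cite{SSS}.

Our main result shows that, for $n\ne8$, the constancy of the eigenvalues can be dropped from \cite[Theorem~1]{N3}.

\begin{theorem}\label{t:mult}
Let $M^n$ be a connected Riemannian manifold, with $n>4$ and $n\ne8,16$. If the Weyl tensor has constant multiplicities at every point, then $M^n$ is locally conformally equivalent to one of the spaces $\Rn$, $\bc P^{n/2}$, $\bc H^{n/2}$, $\bh P^{n/4}$, $\bh H^{n/4}$.
\end{theorem}

The multiplicities may a priori depend on the point. We assume neither completeness nor any condition on the Ricci tensor. For $n$ divisible by $4$, the theorem is not a pointwise statement, as there are Weyl tensors with constant multiplicities which are not Osserman (Remark~\ref{r:example}).

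Theorem~\ref{t:mult} is false for $n=3,4,8$. For $n=3$ the Weyl tensor always vanishes. For $n=4,8$ there are $n-1$ anticommuting almost Hermitian structures on $\Rn$, and hence a Weyl tensor whose Jacobi operators have simple spectrum on $X^\perp$ (take distinct $\eta_i$ and a suitable $\lambda$ in \eqref{eq:cliff}). Realize it as the curvature tensor of a metric at one point. The spectrum remains simple at all nearby points, whereas the model spaces have at most two eigenvalues. For $n=16$ our result is partial: the conclusion holds if at every point one of the multiplicities is at least $11$ (Theorem~\ref{t:general}). We do not decide the other cases in that dimension.

In fact, it is enough to control one eigenvalue. For $n=2^{4a+b}c$, with $c$ odd and $0\le b\le3$, let $\rho(n)=8a+2^b$ be the Radon--Hurwitz number. Note that $\rho(n)\le2\log_2n+2$.

\begin{theorem}\label{t:one}
Let $M^n$ be a connected Riemannian manifold, with $n>4$ and $n\ne8,16$. If at every point the Weyl tensor has an isolated eigenvalue of multiplicity at least $\rho(n)$, then the conclusion of Theorem~\ref{t:mult} holds.
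\end{theorem}

For $n$ not divisible by $4$ the bound $\rho(n)$ is optimal. It equals $1$ for odd $n$ and $2$ for $n\equiv2\pmod4$, and the Weyl tensor of any metric $C^2$-close to that of $\bc P^{n/2}$ has a simple isolated eigenvalue.

All manifolds and tensor fields are of class $C^\infty$.

\smallskip

Section~\ref{s:alg} contains the algebra. We describe the curvature tensors with an isolated eigenvalue of large multiplicity, prove several technical lemmas, and establish a rigidity property of certain orthogonal Lie algebras. In Section~\ref{s:proof} we deduce both theorems from Theorem~\ref{t:general}, which is proved by constructing such a Lie algebra from the Bianchi identity.

\section{Algebraic curvature tensors with an isolated eigenvalue}\label{s:alg}

\subsection{Nonsingular structures}

Put $(X\wedge Y)Z=\<X,Z\>Y-\<Y,Z\>X$. For a skew-symmetric operator $A$, define algebraic curvature tensors by
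\[
R^1(X,Y)=X\wedge Y,\qquad R^A(X,Y)=AX\wedge AY+2\<AX,Y\>A .
\]
Then $R^A_XY=3\<AX,Y\>AX$. Following \cite{GSV}, we say that $\cR$ has a \emph{Clifford structure} $\mathrm{Cliff}(\nu)$ if
\begin{equation}\label{eq:cliff}
\cR=\lambda R^1+\sum\nolimits_{i=1}^\nu\eta_iR^{J_i},
\end{equation}
where $\eta_i\ne0$ and the $J_i$ are anticommuting almost Hermitian structures. We need a wider class.

\begin{definition}
The tensor $\cR$ has a \emph{nonsingular structure of rank $\nu$} if
\begin{equation}\label{eq:ns}
\cR=\lambda R^1+\sum\nolimits_{i=1}^\nu\ve_iR^{A_i},\qquad \ve_i=\pm1,
\end{equation}
where the $A_i$ are skew-symmetric and all their nontrivial real linear combinations are invertible.
\end{definition}

Let $E=\br^\nu$, with the inner product $\<e_i,e_j\>=\ve_i\delta_{ij}$. For $e=\sum c_ie_i$ put $A_e=\sum c_iA_i$. If every $A_e^2$ is scalar, then $\cR$ has a Clifford structure $\mathrm{Cliff}(\nu)$: it suffices to diagonalize the inner product of $E$ relative to the positive definite form $e\mapsto-A_e^2$.

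\begin{remark}\label{r:example}
Let $J_1,J_2$ be the multiplications by $i,j$ on $\Rn=\bh\oplus\bh^{n/4-1}$, $n\ge8$, and let $\sigma=\id\oplus(-\id)$. Put $A=(J_2+J_1\sigma)/\sqrt2$, so that $A^2=-\id$. The tensor $\lambda R^1+R^{J_1}+2R^A$, with $\lambda=-9/(n-1)$, is a Weyl tensor. Its eigenvalues are $\lambda$ and $\lambda+\frac32\bigl(3\pm\sqrt{1+4\<\sigma X,X\>^2}\bigr)$. So it has constant multiplicities and is not Osserman.
\end{remark}

By the theorems of Steenrod \cite[Theorem~27.16]{St} and Adams \cite{Ad},
\begin{equation}\label{eq:adams}
\text{every subbundle of $TS^{n-1}$ has rank or corank less than $\rho(n)$.}
\end{equation}
Call a pair $(n,\nu)$ \emph{admissible} if $\nu<\rho(n)$ and $n\ge3\nu+3$. The formula for $\rho(n)$ gives the following.

\begin{lemma}\label{l:num}
If $n>4$ and $n\ne8,16$, then $n\ge3\rho(n)$. For an admissible pair $(n,\nu)$:
\begin{enumerate}[\rm(i)]
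\item if $\nu\ge2$, then $n$ is divisible by $4$;
\item if $\nu\ge2,4,5,8,10,12$, then $n\ge12,16,24,32,64,8\nu$ respectively;
\item $n\ge4\nu$, unless $(n,\nu)=(24,7)$ or $(32,9)$.
\end{enumerate}
\end{lemma}

For $\nu=1$ the next lemma is in \cite{An} (see also \cite{SSS}); for Osserman tensors, see \cite{N2}.

\begin{lemma}\label{l:struct}
Suppose $\cR$ has an isolated eigenvalue of multiplicity $m\ge2n/3$, and let $\nu=n-1-m$. Then $(n,\nu)$ is admissible, the eigenvalue is a constant $\lambda$, and $\cR$ has a nonsingular structure \eqref{eq:ns} of rank $\nu$.
\end{lemma}

\begin{proof}
Admissibility follows from \eqref{eq:adams}. We use the following fact twice. If the symmetric operators $M_0+tM_1+t^2M_2$ have constant rank for small $t$, then $M_1(\Ker M_0)\perp\Ker M_0$ and
\begin{equation}\label{eq:schur}
\<M_2Y,Y\>=\<M_0^{-1}M_1Y,M_1Y\>,\qquad Y\in\Ker M_0,
\end{equation}
where $M_0$ is inverted on its image. This follows by expanding the vanishing Schur complement in $t$.

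Adding a multiple of $R^1$, we may assume that the isolated eigenvalue $\mu$ is positive. The function $q(X)=\|X\|^2\mu(X/\|X\|)$ is the only root of multiplicity $m$ of $t^{-1}\det(t-\cR_X)$. By Gauss's lemma, applied to the square-free decomposition of this monic polynomial in $t$, the function $q$ is a polynomial, hence a quadratic form.

The operator $M(X)=\cR_X-q(X)\id$ has rank $\nu+1$ for all $X\ne0$. Let $Y\in\Ker M(X)$ be a unit vector. By \eqref{eq:schur} for $M(X+tZ)$, the quadratic form $Z\mapsto\<M(Z)Y,Y\>=\<\cR_YZ,Z\>-q(Z)$ has rank at most $\nu+1$. So does $Z\mapsto\<M(Y)Z,Z\>$. Their difference $q(Z)-q(Y)\|Z\|^2$ is therefore degenerate, so $q(Y)$ is an eigenvalue of $q$.

Every unit vector $Y$ lies in some $\Ker M(X)$. Indeed, the trivial bundle $\Rn$ over $\br P^{n-1}$ splits as $\gamma\oplus L\oplus F$, where $\gamma$ is tautological and $L=\Ker M$. The Stiefel--Whitney class $w(L)w(F)=(1+w_1(\gamma))^{-1}$ has a nonzero term of degree $n-1$. Hence $w_\nu(F)\ne0$ and $w_{\nu+1}(\gamma\oplus F)\ne0$, so the projection of $Y$ to $\gamma\oplus F$ vanishes somewhere. Thus $\mu$ takes finitely many values and is a constant $\lambda$.

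Put $S=\cR-\lambda R^1$, so that $\rk S_X=\nu$ for real $X\ne0$. Fix $X_0\ne0$ and let $K=\Ker S_{X_0}$, $F=K^\perp$. By \eqref{eq:schur}, there are an invertible symmetric operator $h$ on $F$ and maps $a(Y):K\to F$, linear in $Y$, such that
\[
\<S_UY,Y\>=\<S_YU,U\>=\<h\,a(Y)U,a(Y)U\>,\qquad U\in K .
\]
Hence $Y\mapsto a(Y)U$ is onto for every real $U\ne0$. Now complexify. For a nonzero $f\in F_\bc$, the kernel in $K_\bc$ of the bilinear form $(Y,U)\mapsto\<a(Y)U,f\>$ contains no nonzero real vector. So this form has rank at least $(n-\nu)/2\ge\nu+1$. As $[f]$ varies in dimension $\nu-1$, the map $a(Y)$ is onto for all $Y\in\bc^n$ outside an algebraic set of codimension at least two.

For such $Y$, the form $S_Y$ and its restriction to $K_\bc$ both have rank $\nu$. So $a(Y)$ extends uniquely to a map $b(Y):\bc^n\to F_\bc$ vanishing on $\Ker S_Y$, and $S_Y=b(Y)^thb(Y)$. The map $b$ is holomorphic and homogeneous of degree one. By Hartogs' theorem it is linear. It is real for real $Y$, and $b(Y)Y=0$. Diagonalizing $h$, we get $S_YZ=3\sum\ve_i\<A_iY,Z\>A_iY$ with skew-symmetric $A_i$. The Jacobi operators determine the tensor, so \eqref{eq:ns} holds. The structure is nonsingular because $\rk S_Y=\nu$ for real $Y\ne0$.
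\end{proof}

\subsection{Technical lemmas}

Fix a nonsingular structure with $(n,\nu)$ admissible. Define two-forms $\omega_i=\<A_i\cdot,\cdot\>$, an $E$-valued two-form $\alpha$, and subspaces of $\Rn$ by
\[
\<\alpha(X,Y),e\>=\<A_eX,Y\>,\quad F_X=\{A_eX:e\in E\},\quad K_X=F_X^\perp,\quad L_X=K_X\cap X^\perp .
\]
A pair or a triple of vectors is \emph{flat} if $\alpha$ vanishes on its span. Thus $(X,Y)$ is flat exactly when $Y\in K_X$.

\begin{lemma}\label{l:div}
\begin{enumerate}[\rm1.]
\item A polynomial map $\Phi$ with $\Phi(X)\in F_X$ for all $X$ has the form $\Phi(X)=A_{\phi(X)}X$ for a unique polynomial map $\phi:\Rn\to E$. In particular, a bilinear form vanishing on flat pairs is a linear combination of the $\omega_i$.
\item For $X\ne0$, the vectors $Y$ with $F_X\cap F_Y=0$ are dense in $K_X$.
\item If one-forms $\psi_i$ satisfy $\sum\psi_i\wedge\omega_i=0$, then they all vanish.
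\end{enumerate}
\end{lemma}

\begin{proof}
1. For complex $e\ne0$, the kernel of $A_e$ contains no nonzero real vector, so its dimension is at most $n/2$. Hence the $X\in\bc^n$ for which the $A_iX$ are dependent form a set of dimension at most $n/2+\nu-1\le n-2$. The map $\phi$ is regular outside this set, so it is polynomial.

2. The vectors $A_f^{-1}A_eX$ form a set of dimension at most $2\nu-1<n-\nu$.

3. Contraction with $X$ shows that $\sum\psi_i(X)\omega_i$ has rank at most $2\nu<n$, so it is zero.
\end{proof}

The first half of the next proof adapts an argument in \cite[Lemma~5]{N3}.

\begin{lemma}\label{l:Q}
Let $Q:\Rn\to\Rn$ be a quadratic map with $\<Q(X),X\>=0$. Suppose that $\<Q(X)+Q(Y),Z\>=0$ for all orthonormal flat triples. Then either $Q(X)\in F_X$ for all $X$, or every $A_e^2$ is scalar.
\end{lemma}

\begin{proof}
Suppose the first alternative fails. Then the form $q=\<Q(\cdot),Z\>$ is nonzero on $L=L_Z$ for some unit vector $Z$, and hence for a dense set of them. For a unit $X\in L$, we have $q=-q(X)$ on the unit sphere of $L\cap L_X$, and
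\[
\dim(L\cap L_X)\ge n-2\nu-2\ge\tfrac12\dim L .
\]
So the extreme eigenvalues of $q$ are opposite, and their eigenspaces $L_\pm$ have dimension at least $\frac12\dim L$. It follows that $n=3\nu+3$, $L=L_+\oplus L_-$, $\dim L_\pm=\nu+1$, and $L\cap L_X=L_\mp$ for nonzero $X\in L_\pm$.

For such $X$, the map $\phi_X:Y\mapsto(\<X,Y\>,\alpha(X,Y))$ vanishes on $L_\mp$ and is an isomorphism $L_\pm\to\br\oplus E$. Take nonzero $X_\pm\in L_\pm$ and $w\in\br\oplus E$, and put $Y_\pm=\phi_{X_\pm}^{-1}w$. Then $Y_+-Y_-\in L\cap L_{X_++X_-}$, and the assumption gives $\|X_+\|\|Y_+\|=\|X_-\|\|Y_-\|$. So the norm $w\mapsto\|X\|\|\phi_X^{-1}w\|$ is the same for all nonzero $X\in L_+\cup L_-$.

Fix $e\in E$, and let $\pi_Z$ be the orthogonal projection to $L_Z$. The operator $\pi_ZA_e$ preserves $L_\pm$. Passing to the dual norms, we find a number $T_Z$ such that
\begin{equation}\label{eq:TZ}
\|\pi_ZA_eY\|^2=T_Z\|Y\|^2,\qquad Y\in L_Z .
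\end{equation}
By continuity, this holds for all unit $Z$.

For any unit $X$, choose a unit $Z\in L_X$ with $\alpha(Z,A_eX)=0$. Then $X,A_eX\in L_Z$, so $T_Z=\|A_eX\|^2$. Thus both extreme eigenvalues of $-A_e^2$ occur among the $T_Z$. By \eqref{eq:TZ}, the eigenspace of the largest one contains some $L_Z$, of dimension $2\nu+2$. The eigenspace of the smallest one contains some $\{Y\in L_Z:\alpha(Z,A_eY)=0\}$, of dimension at least $\nu+2$. As $3\nu+4>n$, the two eigenvalues coincide.
\end{proof}

\begin{lemma}\label{l:N}
Let $N$ be a two-form on $\Rn$ with values in $\so(E)$ such that
\begin{equation}\label{eq:N}
A_{N(X,Y)e}Z+A_{N(Y,Z)e}X+A_{N(Z,X)e}Y=0
\end{equation}
for all $e\in E$ and all flat triples. Then $N$ vanishes on flat pairs.
\end{lemma}

\begin{proof}
Otherwise, by Lemma~\ref{l:div}, there is a flat pair $(X,Y)$ with $F_X\cap F_Y=0$ and $N_0=N(X,Y)\ne0$. The image $E_0$ of $N_0$ carries the symplectic form $\omega(N_0e,N_0e')=\<N_0e,e'\>$, so its dimension $\nu_0$ is even.

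Let $K=K_X\cap K_Y$, of dimension $n-2\nu$. For $Z\in K$, equation \eqref{eq:N} shows that $N(Z,Y)$ and $N(X,Z)$ vanish on $\Ker N_0=E_0^\perp$. Hence $N(Z,Y)=B_ZN_0$ and $N(X,Z)=C_ZN_0$ for some $\omega$-self-adjoint $B_Z,C_Z\in\End(E_0)$, and
\begin{equation}\label{eq:BC}
A_eZ=A_{B_Ze}X+A_{C_Ze}Y,\qquad e\in E_0,\ Z\in K .
\end{equation}
For $e\ne0$ the map $Z\mapsto(B_Ze,C_Ze)$ is therefore injective, so $n-2\nu\le2\nu_0$. As $\nu_0$ is even, Lemma~\ref{l:num}(iii) gives $\nu_0\ge\nu-1$.

By \eqref{eq:BC}, the restriction of $\alpha$ to $K$ takes values in $E_0^\perp$, which is at most one-dimensional. Its kernel contains $X$ and $Y$. So $\alpha$ vanishes on a subspace $\Lambda\subset K$ with
\[
\dim\Lambda\ge\tfrac12(n-2\nu)+1\ge\tfrac12(\nu+5).
\]
For $Z,Z'\in\Lambda$, apply \eqref{eq:N} to $(X,Z,Z')$ and substitute \eqref{eq:BC}. The $F_Y$-component gives $[C_Z,C_{Z'}]=0$. Similarly $[B_Z,B_{Z'}]=0$.

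The $C_Z$, $Z\in\Lambda$, have a common complex eigenvector. Hence there are a subspace $\Lambda'\subset\Lambda$ of codimension at most two and a real $e\ne0$ with $C_Ze=0$ for $Z\in\Lambda'$. The map $Z\mapsto B_Ze$ is injective on $\Lambda'$. Its image is $\omega$-isotropic, because $\omega(B_Ze,B_{Z'}e)=\omega(e,B_ZB_{Z'}e)$ is both symmetric and skew in $Z,Z'$. So $\dim\Lambda\le\frac12\nu_0+2$, a contradiction.
\end{proof}

\begin{lemma}\label{l:quadrics}
Let $q_1,\dots,q_j$ be quadratic forms on a complex vector space. Suppose that $\rk q_1\ge2j-1$ and that every nontrivial linear combination of them has rank at least $2j-2$. Then their common zero set has codimension $j$.
\end{lemma}

\begin{proof}
On a component of smaller codimension the differentials $dq_i$ are dependent, so the component lies in the union of the kernels of the nontrivial combinations. The combinations of rank $2j-2$ form a subset of $\bc P^{j-1}$ of dimension at most $j-2$. Hence this union has codimension at least $j$.
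\end{proof}

\subsection{Orthogonal Lie algebras}

Let $V$ be a real vector space of dimension $d=n+\nu+2$ with a nondegenerate inner product, extended bilinearly to $V_\bc$. Let $\fg\subset\so(V)$ be a Lie subalgebra of dimension $\nu$. Define bilinear forms on $\fg$ and $\fg_\bc$ by
\[
h_{xy}(u,v)=\<ux,vy\>,\qquad h_x=h_{xx}.
\]
The form $h_{xy}$ is symmetric when $y\perp\fg x$. For a null vector $x$ with $\det h_x\ne0$ and for $y\perp x,\fg x$, put
\[
\mathcal P_x(y)=\Tr(h_x^{-1}h_y)-\Tr\bigl((h_x^{-1}h_{xy})^2\bigr).
\]

\begin{proposition}\label{p:lie}
Let $(n,\nu)$ be admissible, with $\nu\ge2$. Let $x_0\in V$ be a null vector with $\det h_{x_0}\ne0$, and put $\Pi=(\br x_0+\fg x_0)^\perp$. Suppose that
\begin{enumerate}[\rm(a)]
\item the $n$-dimensional space $H=\Pi/\br x_0$ is positive definite, and for every nonzero $u\in\fg$ the skew-symmetric operator $A_u$ on $H$ defined by the form $\<u\,\cdot,\cdot\>$ is invertible;
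\item $\mathcal P_x(y)=0$ for all null $x,y\in V_\bc$ for which it is defined.
\end{enumerate}
Then $\fg=\su(2)$ and every $A_u^2$ is scalar.
\end{proposition}

Condition (a) is a pointwise form of Weinstein's fatness \cite{W}. We use (b) by looking at the poles of $\mathcal P$, in the spirit of the study of curvature explosion in quotients in \cite{LT}.

\begin{proof}
\emph{Step 1: ranks.} Let $u\in\fg$ be nonzero. By (a), $\Ker u\cap\Pi=0$. Moreover, $\Ker u\perp ux_0$. Hence
\begin{equation}\label{eq:rank}
\dim\Ker u\le\nu,\qquad \rk u\ge n+2 .
\end{equation}
Taking real and imaginary parts, we see that nonzero elements of $\fg_\bc$ have rank at least $(n+2)/2\ge7$. We claim that
\begin{equation}\label{eq:eig}
\text{if $0\ne u\in\fg_\bc$ and $[u,\bar u]=0$, then $u$ has more than $\nu$ nonzero eigenvalues.}
\end{equation}
Eigenvalues and weights are always counted with algebraic multiplicities.

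Let $r$ be the number of nonzero eigenvalues, and decompose $V_\bc$ into generalized weight spaces of $\Span_\br(\operatorname{Re}u,\operatorname{Im}u)$. Let $2s$ be the number of weights which are not purely imaginary. Of a nonzero weight and its conjugate, at least one is nonzero on $u$, and both are if they are purely imaginary. So there are at most $r+s$ nonzero weights.

The space $V$ has a positive definite subspace of dimension $n+1$, so its isotropic subspaces have dimension at most $\nu+1$. The $2s$ weights account for a real summand of signature $(s,s)$. Hence the isotropic subspaces of the real zero weight space $V_0$ have dimension at most $\nu+1-s$.

Let $v$ be a nonzero one of $\operatorname{Re}u,\operatorname{Im}u$, and let $I\subset V_0$ be a maximal $v$-invariant isotropic subspace. A nonzero nilpotent skew-symmetric operator has a nonzero null vector in its kernel. So $v$ induces zero on $(I^\perp\cap V_0)/I$, and $\rk v|_{V_0}\le2\dim I$. Thus $n+2\le r+s+2(\nu+1-s)$. This gives $r\ge n-2\nu>\nu$ and proves \eqref{eq:eig}.

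In particular, $\fg$ has no nonzero nilpotent elements. Since $[\fg,\operatorname{rad}\fg]$ consists of nilpotent operators, $\fg$ is reductive, and its semisimple part is compact. Let $\ft\subset\fg$ be a Cartan subalgebra and $\ell=\dim\ft$. Then $\nu-\ell$ is even. Let $G$ be the connected group generated by $\fg_\bc$.

\smallskip
\emph{Step 2: the zeros of $\det h$.} Let $x,y\in V_\bc$ be null, with $y\perp x,\fg x$, and put $h(t)=h_{x+ty}$. If $\det h(t)\not\equiv0$, then (b) for the pair $(x+ty,y)$ reads
\begin{equation}\label{eq:line}
2\Tr(h^{-1}h'')=\Tr\bigl((h^{-1}h')^2\bigr).
\end{equation}
Therefore $\det h(t)$ has no simple zero. Indeed, at such a zero the left-hand side has at most a simple pole. The residue of $h^{-1}h'$ has rank one and trace one, so the right-hand side has a double pole. Note also that null vectors span $(\bc x+\fg_\bc x)^\perp$, since the inner product has rank at least $d-2\nu-2\ge2$ on it.

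Let $\mathcal D$ be an irreducible component of $\{x\in V_\bc:\<x,x\>=\det h_x=0\}$. It is $G$-invariant and has dimension $d-2$. We claim that for generic $x\in\mathcal D$ there is $u\in\fg_\bc$ with
\begin{equation}\label{eq:inc}
0\ne u\in\Ker h_x,\qquad u^2x\in\Span(x,ux).
\end{equation}
Near such a point, $\mathcal D$ is smooth and $\Ker h_x$ has constant dimension along it. Differentiating $h_x(u,u)=0$ for a section $u$ of this kernel, we get $u^2x\in(T_x\mathcal D)^\perp$. This space is two-dimensional and contains $x$. If $\dim\Ker h_x\ge2$, then the quadratic form $u\mapsto u^2x\bmod x$ on $\Ker h_x$ has a nontrivial zero, as required.

Let $\Ker h_x=\bc u$. The absence of simple zeros gives $\<ux,uy\>=0$ for all $y$ as above. Hence $u^2x=cx+vx$, with $c\in\bc$ and $v\in\fg_\bc$. Since $\fg_\bc x\subset T_x\mathcal D$, we have $vx\perp\fg x$, so $v\in\bc u$. This proves the claim.

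\smallskip
\emph{Step 3: almost quadratic elements.} Take an irreducible component, dominating $\mathcal D$, of the constructible set of pairs $(x,[u])\in\mathcal D\times P(\fg_\bc)$ satisfying \eqref{eq:inc}. Let $\cY\subset P(\fg_\bc)$ be the closure of its projection. It is irreducible and $G$-invariant. Put $k=\dim\cY\le\nu-1$.

In \eqref{eq:inc} we have $p(u)x=0$ for one of the finitely many monic quadratic polynomials $p$ whose roots are eigenvalues of $u$. So for generic $[u]\in\cY$ there is such a $p$ with
\begin{equation}\label{eq:fibre}
\dim\{x\in\Ker p(u):\<x,x\>=0,\ \<ux,\fg x\>=0\}\ge d-2-k .
\end{equation}
As $d-2-k>d/2$, the space $\Ker p(u)$ is not isotropic. Hence
\begin{equation}\label{eq:pu}
\rk p(u)\le k+1\le\nu .
\end{equation}
By continuity, every $[u]\in\cY$ satisfies \eqref{eq:pu} for some such $p$.

The set $\cY\cap P(\ft_\bc)$ is finite. Indeed, suppose it contains an irreducible curve, spanning a subspace $\ft'\subset\ft_\bc$. At each point of the curve, some $d-\nu$ weights of $\ft$ take at most two values. There are finitely many such patterns of equalities, so one of them holds on all of $\ft'$. Thus $d-\nu$ weights restrict to $\ft'$ as one of two linear forms $a,b$. As many weights restrict as $-a$ or $-b$, and $2(d-\nu)>d$, so $a$ and $b$ are linearly dependent. They have a common nontrivial zero in $\ft'$, contrary to \eqref{eq:eig}. The projective dimension theorem now gives
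\begin{equation}\label{eq:k}
k\le\nu-\ell .
\end{equation}

\smallskip
\emph{Step 4: $\cY$ does not lie in the centre.} Otherwise $\cY$ is a point $[u]$, and $\rk p(u)\le1$. The adjoint of $p(u)$ is $p(-u)$, and $\rk u>2$, so $p(u)=u^2-c$. By \eqref{eq:eig}, $c\ne0$. For $v\in\fg_\bc\setminus\bc u$, the operator $uv$ is symmetric, and $\<uvx,x\>$ vanishes on $\mathcal D$. For every $s\in\bc$ we have
\[
\rk(uv+s)\ge\rk(cv+su)-1\ge6 .
\]
If $u^2\ne c$, then $\mathcal D$ is the null cone of the hyperplane $\Ker(u^2-c)$. Some form $\<(uv+s)x,x\>$ then vanishes on this hyperplane and has rank at most two, which is impossible. So $u^2=c$. As $\mathcal D$ has codimension two, Lemma~\ref{l:quadrics} with $j=3$ shows that $\nu=2$.

In the basis $u,v$, the matrix $h(t)$ has the form $\left(\begin{smallmatrix}0&a\\a&b\end{smallmatrix}\right)$, and \eqref{eq:line} becomes $2aa''=a'^2$. So $a$ has no simple zero. As in Step 2, it follows that $uvx\in\Span(x,ux,vx)$ for all $x\in\mathcal D$. Let $V_\pm$ be the two eigenspaces of $u$, which are dual to each other. Then at least one of the two components of $x$ lies in an eigenspace of $v|_{V_\pm}$. Such an eigenspace has codimension $\frac12\rk(v-su)>2$ in $V_\pm$, for a suitable $s$. This contradicts $\dim\mathcal D=d-2$.

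\smallskip
\emph{Step 5: $\cY$ lies in an ideal $\su(2)$.} By Step 4, $\fg=\fa\oplus\fb$, where $\fa$ is a simple ideal and $\cY\not\subset P(\fb_\bc)$. Let $e\in\fa_\bc$ be a long root vector and $\tau\in i\ft$ its coroot. Some element of $\cY$ has a nonzero $e$-component. Acting by $\exp(t\tau)$, $t\to+\infty$, we get $[e]\in\cY$, so $\rk e^2\le k+1$.

Let $\Sigma_m$ be the $m$-dimensional irreducible module of the root subalgebra $\mathfrak{sl}_2\ni e,\tau$. Write $V_\bc=\bigoplus\Sigma_m\otimes W_m$ and $w_m=\dim W_m$. For even $m$ the space $W_m$ is symplectic. We have
\begin{equation}\label{eq:blocks}
\sum\nolimits_{m\text{ odd}}w_m=\dim\Ker\tau\le\nu,\qquad \sum\nolimits_{m\ge3}(m-2)w_m=\rk e^2\le k+1 .
\end{equation}

Suppose $\fa$ has rank at least two. Then $e$ is a long root vector of a root subalgebra $\su(3)$ or $\mathfrak{sp}(2)$.

In the first case $\nu\ge8$. The irreducible $\su(3)$-module of highest weight $(a,b)$ restricts to the sum of the $\Sigma_{i+j+1}$, $0\le i\le a$, $0\le j\le b$. Hence $w_2\le w_1+w_3$. Together with \eqref{eq:blocks}, this gives $d\le3\nu+2(k+1)$, so $n\le4\nu-2\ell$ by \eqref{eq:k}. By Lemma~\ref{l:num}(iii), $(n,\nu,\ell)=(32,9,2)$. But $\nu-\ell$ is even.

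In the second case $\nu\ge10$. The weights of $\mathfrak{sp}(2)$ are pairs $(a,b)\in\mathbb Z^2$, where $a$ is the value on $\tau$. By \eqref{eq:rank}, each of $a,b,a+b,a-b$ vanishes on at most $\nu$ weights of $V_\bc$. The other weights form Weyl orbits of length eight. Each orbit has at least two weights with $a\ge2$, and there are at most $\rk e^2$ such weights in all. Hence
\[
d\le4\nu+8\lfloor(k+1)/2\rfloor\le8\nu-4\ell,\qquad n\le7\nu-4\ell-2 .
\]
So $n<8\nu$, and $n<64$ for $\nu=10,11$ (note that $\ell\ge3$ for $\nu=11$). This contradicts Lemma~\ref{l:num}(ii).

Thus $\fa=\su(2)$, and $\fb$ acts on each $W_m$. The fixed space $V^\fa$ meets $\Pi$ trivially and is orthogonal to $\fa x_0$, so
\begin{equation}\label{eq:w1}
w_1\le\nu-2 .
\end{equation}

Suppose $\cY$ contains $[u]$, where $u=u_1+u_0$ with nonzero $u_1\in\fa_\bc$ and $u_0\in\fb_\bc$. After a conjugation, $u_1=e+s\tau$. Let $\beta$ be the linear coefficient of $p$, and let $r_2$ be the rank of $2u_0+\beta$ on $W_2$. On $\Sigma_m\otimes W_m$ the operator $u$ is block bidiagonal, with identity blocks above the diagonal. The upper right corners of the matrices $p(u)$ give
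\[
r_2+\sum\nolimits_{m\ge3}(m-2)w_m\le k+1 .
\]
Let $v$ be a nonzero one of $\operatorname{Re}u_0,\operatorname{Im}u_0$. Its rank on $\Sigma_2\otimes W_2$ is at most $4r_2$. This is clear for $\beta=0$. For $\beta\ne0$, the operators $\beta\pm2u_0$ on $W_2$ are adjoint to each other, so $w_2\le2r_2$. Therefore
\[
n+2\le\rk v\le w_1+4(k+1).
\]
By \eqref{eq:w1}, $n\le\nu+4k<5\nu$, which is impossible for $\nu\ge10$. For $4\le\nu\le9$ all the simple ideals of $\fg$ are $\su(2)$, so $n\le\nu+8\lfloor\nu/3\rfloor$ by \eqref{eq:k}. Lemma~\ref{l:num} leaves only $(n,\nu)=(32,9)$, with $\fb=\su(2)\oplus\su(2)$ and $w_1\in\{6,7\}$. Now $\br x_0+\fg x_0$ projects onto $V^\fa$, as $V^\fa\cap\Pi=0$. So $\fb$ acts transitively on a sphere in $V^\fa$, hence irreducibly. But an irreducible real $\fb$-module of dimension $6$ or $7$ is seven-dimensional and is trivial on one factor, so its orbits are too small. This contradiction shows that $\cY\subset P(\fa_\bc)$.

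\smallskip
\emph{Step 6: the module $V$.} The invariant variety $\cY$ is either the conic of nilpotent elements or the whole plane $P(\fa_\bc)$. So \eqref{eq:fibre} holds with $k=1$, $u=e$, or with $k=2$, $u=\tau$. Put $r=\rk p(u)\le k+1$.

If $k=1$, then $p(u)=e^2$. As $w_4$ is even, $w_m=0$ for $m\ge4$, and $r=w_3$. If $k=2$, then all but at most three eigenvalues of $\tau$ are roots of $p$. The spectrum is symmetric and $\rk\tau>6$, so the roots are $\pm j$ for some $j\ge1$. The multiplicity of $j-2$ is at least that of $j$, so $j=1$. Again $w_m=0$ for $m\ge4$, and now $r=w_1+3w_3$. Put $d'=w_1+3w_3=d-2w_2$.

We claim that
\begin{equation}\label{eq:b}
\nu-3=\dim\fb\le k+1-r .
\end{equation}
Suppose not, so that $\nu\ge k+5-r\ge4$. Put $j=k+3-r$. On $\Ker p(u)$, consider the form $\<x,x\>$ and the forms $\<ux,vx\>$ for $j-1$ independent elements $v\in\fb$. By \eqref{eq:fibre}, their common zero set has codimension less than $j$.

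On the subspace $\Sigma_2\otimes W_2\subset\Ker p(u)$, the form $\<x,x\>$ has rank $2w_2$, and a nontrivial combination is given by an operator $s-u\otimes v$, with $v\in\fb_\bc$. Its rank is at least $w_2$ if $s\ne0$, and is $k\rk v|_{W_2}$ if $s=0$. By \eqref{eq:rank}, $4\rk v|_{W_2}\ge n+2-d'$ for $v\ne0$.

For $k=2$ we have $n\ge16$ and $d'\le3$, so all these ranks are at least $8\ge2j-2$. For $k=1$ we have $d'\le\nu-2+3r$. So $w_2\ge7$ and $4\rk v|_{W_2}\ge n-\nu+4-3r$. By Lemma~\ref{l:num}, $n-\nu\ge17$ if $r\le1$, and $n-\nu\ge12$ if $r=2$. So all the ranks are at least $6-2r=2j-2$. In both cases we have a contradiction with Lemma~\ref{l:quadrics}. This proves \eqref{eq:b}.

As $n$ and $2w_2$ are divisible by $4$, we have $w_1+3w_3\equiv\nu+2\pmod4$. If $w_3>0$, then \eqref{eq:b} gives $(\nu,w_3)=(3,1),(3,2)$ or $(4,1)$. In these cases $w_1\equiv2,3,3\pmod4$ respectively, contrary to \eqref{eq:w1}. Hence $w_3=0$, $\nu\le6$, and
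\[
\text{either}\quad w_1=\nu-2,\qquad\text{or}\quad\nu=6,\ w_1=0 .
\]
So $V=V^\fa\oplus V_1$, where $V_1$ is a quaternionic space on which $\fa$ acts as $\operatorname{Im}\bh$.

\smallskip
\emph{Step 7: a Chern number.} Suppose $\nu\ge4$. Let $S^2\subset\fa$ be the sphere of unit imaginary quaternions, and put $\omega_u=\<u\,\cdot,\cdot\>$. A subspace $Y\subset V_1$ on which all the $\omega_u$, $u\in S^2$, are nondegenerate defines a symplectic vector bundle over $S^2$. Let $c(Y)$ be its first Chern number.

For a definite quaternionic line the determinant bundle is $TS^2$ up to orientation, so $c=\pm2$. The sign changes with the sign of the inner product. Thus $|c(V_1)|=2|a-b|$, where $(4a,4b)$ is the signature of $V_1$. As $4b\le\nu+1\le7$ and $4(a+b)\ge n+4\ge20$, we get $|c(V_1)|\ge6$.

Let $H_1$ be the projection to $V_1$ of a complement to $x_0$ in $\Pi$. By (a), $\dim H_1=n$, and its symplectic bundle extends over $\fg\setminus\{0\}$, where $S^2$ is null-homotopic. So $c(H_1)=0$. Let $H_2=H_1^\perp\cap V_1$. The $\omega_u$-complement of $H_1$ is $uH_2$, and $u$ preserves $\omega_u$. Hence $c(H_2)=c(V_1)$.

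If $w_1=\nu-2$, then $\dim H_2=4$. The $\omega_u$ span a three-dimensional space of two-forms on $H_2$ on which the Pfaffian is definite. All such spaces are $GL(4,\br)$-equivalent, so $|c(H_2)|=2$. If $\nu=6$ and $w_1=0$, then $\dim H_2=8$, and $\bh x_0\subset H_2$ is Lagrangian for every $\omega_u$. So $c(H_2)=0$. Both cases contradict $|c(V_1)|\ge6$.

Therefore $\nu=3$ and $w_1=1$. The $V^\fa$-component of $x_0$ is nonzero, so its $V_1$-component $x_1$ is not null. The orthogonal complement of $\bh x_1$ in $V_1$ is a $\fg$-invariant complement to $x_0$ in $\Pi$, and every $u^2$ is scalar on it.
\end{proof}

\section{Weyl tensors with an isolated eigenvalue. Proof of Theorems~\ref{t:mult} and~\ref{t:one}}\label{s:proof}

Let $n>4$ and $n\ne8,16$, so that $n\ge3\rho(n)$. A tensor with constant multiplicities has an eigenvalue of multiplicity at least $\rho(n)$. Otherwise some sum of its eigenbundles would have rank between $\rho(n)$ and $2\rho(n)-2$, contrary to \eqref{eq:adams}. Again by \eqref{eq:adams}, an isolated eigenvalue of multiplicity at least $\rho(n)$ has multiplicity at least $n-\rho(n)\ge2n/3$. So Theorems~\ref{t:mult} and~\ref{t:one} follow from the next theorem, in which $n=8,16$ are allowed.

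\begin{theorem}\label{t:general}
Let $M^n$, $n>4$, be a connected Riemannian manifold whose Weyl tensor has, at every point, an isolated eigenvalue of multiplicity at least $2n/3$. Then $M^n$ is locally conformally equivalent to one of the spaces $\Rn$, $\bc P^{n/2}$, $\bc H^{n/2}$, $\bh P^{n/4}$, $\bh H^{n/4}$.
\end{theorem}

We reduce it to the following result of Nikolayevsky.

\begin{theorem*}[{\cite[Theorem~3]{N3}}]
The conclusion of Theorem~\ref{t:general} holds for a connected manifold $M^n$, $n>4$, if at each point $x$ the Weyl tensor has a Clifford structure $\mathrm{Cliff}(\nu(x))$, with $\nu(x)\le4$ in the case $n=16$.
\end{theorem*}

Here is the plan. By Lemma~\ref{l:struct}, the Weyl tensor $W$ has a nonsingular structure. By O'Neill's formula \cite{ON}, tensors of the form \eqref{eq:ns} occur on local Riemannian quotients of the sphere, so the Bianchi identity by itself cannot force a Clifford structure. We show instead that it forces a conformal version of O'Neill's equations (Lemma~\ref{l:first}). They define a connection on a bundle of rank $n+\nu+2$, modelled on the conformal tractor connection \cite{BEG}. Its curvature spans a parallel Lie algebra of dimension $\nu$ (Lemma~\ref{l:hol}); compare the homogeneity results for metric foliations in \cite{GG}. The fact that $W$ is trace-free then becomes condition (b) of Proposition~\ref{p:lie}.

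\begin{proof}[Proof of Theorem~\ref{t:general}]
Our sign convention is $R(X,Y)=\n_{[X,Y]}-[\n_X,\n_Y]$.

\begin{lemma}\label{l:smooth}
Every point of an open dense subset of $M^n$ has a neighbourhood $\mU$ on which $W$ has a nonsingular structure \eqref{eq:ns}, with constant $\nu$ and $\ve_i$, smooth $\lambda$ and $A_i$, and $(n,\nu)$ admissible.
\end{lemma}

\begin{proof}
For positive integers $j,l$ and $m\ge2n/3$, consider the set of points at which $\mu_j=\dots=\mu_{j+m-1}$ on the whole unit sphere, while the other eigenvalues differ from these by at least $1/l$. These sets are closed and cover $M^n$. By Baire's theorem, the union of their interiors is dense.

On each interior, Lemma~\ref{l:struct} applies with constant $\nu$. The eigenvalue $\lambda$ is smooth there, and so is the image $F_X$ of $(W-\lambda R^1)_X$. By Lemma~\ref{l:div}, the $\nu$-dimensional space $\mathcal A=\Span(A_i)$ is defined by the linear conditions $AX\in F_X$. Finitely many of them suffice at a given point, and hence near it. So $\mathcal A$ is a smooth bundle. The tensor $\sum\ve_iA_i\otimes A_i\in S^2\mathcal A$ is determined by any one operator $(W-\lambda R^1)_X$, $X\ne0$, so it is smooth. Being nondegenerate, it has a smooth local diagonalization.
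\end{proof}

It suffices to prove that every $A_e^2$ is scalar on each such $\mU$. Indeed, $W$ then has a Clifford structure with $3\nu+3\le n$ on a dense set. This property is closed, since in \eqref{eq:cliff} the $J_i$ are orthogonal, and $\lambda$ and $\lambda+3\eta_i$ are eigenvalues. So it holds everywhere, and \cite[Theorem~3]{N3} applies.

Suppose, to the contrary, that some $A_e^2$ is not scalar at a point of $\mU$. Shrinking $\mU$, we may assume this at all its points. The curvature tensor on $\mU$ is
\begin{equation}\label{eq:R}
R(X,Y)=X\wedge PY+PX\wedge Y+\sum\nolimits_i\ve_iR^{A_i}(X,Y),
\end{equation}
with a smooth symmetric operator $P$. As $W$ is trace-free,
\begin{equation}\label{eq:trace}
3\sum\nolimits_i\ve_i\|A_iX\|^2=-(n-1)\lambda\|X\|^2 .
\end{equation}
In particular $\nu\ge2$. We regard $E$ as a trivial bundle over $\mU$, and put
\[
C(X,Y,U)=\<(\n_XP)Y-(\n_YP)X,U\> .
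\]

\begin{lemma}\label{l:first}
There are a metric connection $\n$ on $E$, an $E$-valued one-form $\xi$, and a one-form $\theta$ with values in the self-adjoint operators on $E$, such that
\begin{align}
C(X,Y,U)&=2\<\alpha(X,Y),\xi(U)\>-\<\alpha(Y,U),\xi(X)\>+\<\alpha(X,U),\xi(Y)\>,\label{eq:C}\\
(\n_X\alpha)(Y,U)&=\<X,Y\>\xi(U)-\<X,U\>\xi(Y)-b_X(Y,U),\label{eq:nalpha}
\end{align}
where $b_X(Y,U)=\theta_X\alpha(Y,U)+\theta_Y\alpha(X,U)+\theta_U\alpha(Y,X)$.
\end{lemma}

\begin{proof}
For an $E$-valued tensor $B_X(Y,U)$, skew in $Y,U$, put
\begin{multline*}
\mathcal B[B](X,Y,Z)=\<\alpha(X,Y),2B_Z(X,Y)+B_X(Y,Z)+B_Y(Z,X)\>\\
+\<\alpha(Y,Z),B_X(X,Y)\>+\<\alpha(Z,X),B_Y(X,Y)\> .
\end{multline*}
Define $Q$ by $3\<Q(X),Z\>=C(Z,X,X)$. Substitute \eqref{eq:R} into the Bianchi identity
\[
\<((\n_ZR)(X,Y)+(\n_XR)(Y,Z)+(\n_YR)(Z,X))X,Y\>=0 .
\]
For mutually orthogonal $X,Y,Z$ and any metric connection on $E$, this gives
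\begin{equation}\label{eq:bianchi}
\mathcal B[\n\alpha](X,Y,Z)+\|X\|^2\<Q(Y),Z\>+\|Y\|^2\<Q(X),Z\>=0 .
\end{equation}
The first term vanishes on flat triples. By Lemmas~\ref{l:Q} and~\ref{l:div}, $Q(X)=-A_{\xi(X)}X$ for a unique, hence smooth, one-form $\xi$. Both sides of \eqref{eq:C} are skew in $X,Y$ and have zero cyclic sum, and they agree for $U=Y$. This proves \eqref{eq:C}.

Put $B_X(Y,U)=(\n_X\alpha)(Y,U)+\<X,U\>\xi(Y)-\<X,Y\>\xi(U)$. Then \eqref{eq:bianchi} says that $\mathcal B[B]$ vanishes on orthogonal triples. It also vanishes for $Z\in\Span(X,Y)$ and is unchanged by $Y\mapsto Y+tX$. So $\mathcal B[B]=0$ identically.

For a flat pair this means that $A_{B_X(X,Y)}Y=A_{B_Y(X,Y)}X$. By assertion~2 of Lemma~\ref{l:div}, $B_X(X,Y)=0$ for all $Y\in K_X$. By assertion~1, $B_X(X,Y)=-2\theta_X\alpha(X,Y)$ for a unique smooth $\End(E)$-valued one-form $\theta$. Changing the metric connection on $E$, we remove the skew-adjoint part of $\theta$.

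For self-adjoint $\theta$ we have $\mathcal B[b]=0$, because
\begin{gather*}
2b_Z(X,Y)+b_X(Y,Z)+b_Y(Z,X)=-2\theta_X\alpha(Y,Z)-2\theta_Y\alpha(Z,X),\\
b_X(X,Y)=2\theta_X\alpha(X,Y),\qquad b_Y(X,Y)=2\theta_Y\alpha(X,Y).
\end{gather*}
The tensor $\Psi=B+b$ is a three-form, and $\mathcal B[\Psi]=4\<\alpha(X,Y),\Psi(X,Y,Z)\>=0$. Polarizing in $Y$, we see that $\Psi(X,Y,Z)=0$ whenever $(X,Y)$ is flat. By Lemma~\ref{l:div}, each component of $\Psi(\cdot,\cdot,Z)$ is a combination of the $\omega_i$. It has $Z$ in its kernel, so it is zero. Thus $B=-b$, which is \eqref{eq:nalpha}.
\end{proof}

Consider the bundle $\mathcal T=\br\bx\oplus T\mU\oplus E\oplus\br\bz$. Here $T\mU\perp E$, the sections $\bx,\bz$ are null and orthogonal to $T\mU\oplus E$, and $\<\bx,\bz\>=1$. Define a metric connection on $\mathcal T$ by
\begin{align*}
D_Z\bx&=Z,& D_ZU&=\n_ZU+\alpha(Z,U)-\<PZ,U\>\bx-\<Z,U\>\bz,\\
D_Z\bz&=PZ+\xi(Z),& D_Ze&=\n_Ze-A_eZ-\<\xi(Z),e\>\bx,
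\end{align*}
where $U$ is a vector field and $e$ a section of $E$. Let $\Omega(X,Y)=D_{[X,Y]}-[D_X,D_Y]$ be its curvature.

\begin{lemma}\label{l:hol}
There is a bundle map $E\to\so(\mathcal T)$, $e\mapsto u_e$, such that
\begin{equation}\label{eq:u}
\Omega(X,Y)=-2u_{\alpha(X,Y)},\quad u_e\bx=e,\quad u_eU=-A_eU+\theta_Ue-\<\xi(U),e\>\bx .
\end{equation}
Its image $\fg$ is a parallel bundle of Lie subalgebras.
\end{lemma}

\begin{proof}
By the definition of $D$, we have $\Omega(X,Y)\bx=-2\alpha(X,Y)$, and
\begin{align*}
\Omega(X,Y)U={}&R(X,Y)U-(X\wedge PY+PX\wedge Y)U+A_{\alpha(Y,U)}X-A_{\alpha(X,U)}Y\\
&-(\n_X\alpha)(Y,U)+(\n_Y\alpha)(X,U)+\<Y,U\>\xi(X)-\<X,U\>\xi(Y)\\
&+\bigl(C(X,Y,U)+\<\alpha(Y,U),\xi(X)\>-\<\alpha(X,U),\xi(Y)\>\bigr)\bx .
\end{align*}
Applying \eqref{eq:R}, \eqref{eq:nalpha} and \eqref{eq:C} to the three lines respectively, we get
\begin{equation}\label{eq:OmU}
\Omega(X,Y)U=2A_{\alpha(X,Y)}U-2\theta_U\alpha(X,Y)+2\<\alpha(X,Y),\xi(U)\>\bx .
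\end{equation}
In particular, for a flat pair, $\Omega(X,Y)$ annihilates $\bx$ and $T\mU$.

The cyclic sum of \eqref{eq:nalpha} shows that each $d\omega_i$ vanishes on flat triples. By \eqref{eq:OmU}, so does the covariant exterior derivative of the $\mathcal T$-valued two-form $\Omega U$. By the Bianchi identity for $D$, this derivative is $\Omega\wedge DU$. So for every flat triple and every $U$,
\begin{equation}\label{eq:cyc}
\sum\nolimits_{\mathrm{cyc}(X,Y,Z)}\Omega(X,Y)\bigl(\alpha(Z,U)-\<Z,U\>\bz\bigr)=0 .
\end{equation}
Given a flat pair, take for $U=Z$ a unit vector in $L_X\cap L_Y$. Then $\Omega(X,Y)\bz=0$. Hence on flat pairs $\Omega$ equals its $\so(E)$-block $N$, and \eqref{eq:cyc} becomes \eqref{eq:N}. By Lemma~\ref{l:N}, $\Omega$ vanishes on flat pairs. Now Lemma~\ref{l:div} and \eqref{eq:OmU} give \eqref{eq:u}.

Modulo $\fg$, the Bianchi identity for $D$ reads $\sum\ve_i\,\omega_i\wedge Du_{e_i}=0$. By assertion~3 of Lemma~\ref{l:div}, $\fg$ is parallel. So it is preserved by the curvature: $[\Omega(X,Y),\fg]\subset\fg$. As the values of $\Omega$ span $\fg$, its fibres are subalgebras.
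\end{proof}

Fix a point $o\in\mU$. We apply Proposition~\ref{p:lie} to $V=\mathcal T_o$, the algebra $\fg_o$ and the vector $x_0=\bx(o)$. By \eqref{eq:u}, $h_{x_0}$ is the inner product of $E$, the space $H$ is $T_oM$, and $u_e$ induces $-A_e$ on it. So (a) holds.

At any point of $\mU$, and for any tangent vector $U$, equation \eqref{eq:u} gives
\[
h_{\bx U}(u_e,u_f)=\<e,\theta_Uf\>,\qquad h_U(u_e,u_f)=\<A_eU,A_fU\>+\<\theta_Ue,\theta_Uf\> .
\]
Hence $\mathcal P_\bx(U)=\sum\ve_i\|A_iU\|^2$. The value $\mathcal P_x(y)$ is unchanged by $y\mapsto y+sx$. So by \eqref{eq:trace}, the vector $x=\bx$ has the following property:
\begin{equation}\label{eq:prop}
\text{$\mathcal P_x$ is a multiple of the inner product on $\{x,\fg x\}^\perp$.}
\end{equation}
This property is preserved by scaling, by the action of $\exp\fg$, and by parallel transport.

For $q$ near $o$, let $x(q)\in V$ be the transport of $\bx(q)$ along the radial geodesic. All the null vectors $t\exp(u)x(q)$, with $t>0$ and $u\in\fg_o$, satisfy \eqref{eq:prop}. The differential of the map $(t,u,q)\mapsto t\exp(u)x(q)$ at $(1,0,o)$ has image $\br x_0\oplus E\oplus T_oM=x_0^\perp$. So \eqref{eq:prop} holds on a neighbourhood of $x_0$ in the real null cone. This neighbourhood is Zariski dense in the complex null cone, and \eqref{eq:prop} is an algebraic condition where $\det h_x\ne0$. Hence it holds for all complex null $x$ with $\det h_x\ne0$. This gives (b).

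By Proposition~\ref{p:lie}, every $A_e^2$ is scalar at $o$. This contradicts the choice of $\mU$ and completes the proof.
\end{proof}

\end{document}
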